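# On the Dirty Tape Channel: Capacity Loss and Minimum Energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Gaussian channel with additive interference that the transmitter learns causally and the receiver does not know, called the dirty tape channel. For Gaussian interference, we determine the capacity lost relative to dirty paper coding to within an absolute constant factor, for every signal power $P$ and interference power $Q$. We find the exact leading constant in two regimes. In the wideband regime, the loss is asymptotic to $\frac{1+Q}{4}P\frac{\log\log(1/P)}{\log(1/P)}$, so the wideband slope is zero. For weak interference, linear precoding asymptotically minimizes the loss.

We then allow the interference to have any distribution. We prove that the interference-free minimum energy per bit, $-1.59$ dB, can be approached if and only if the score function of interference plus noise is unbounded.

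# 1 Introduction

A transmitter often knows part of the interference that will corrupt its signal. A base station, for example, knows what it is sending to its other users. Costa [2] shows that Gaussian interference costs nothing when the whole sequence is known in advance: with unit noise power, the capacity remains $\frac12\log(1+P)$. If each interference sample is revealed only at the time of transmission, we obtain the dirty tape channel. Shannon [1] expresses the capacity of such channels as an optimization over random functions of the state. For Gaussian interference, this optimization has not been solved [5].

Work at finite interference power has concentrated on achievable rates. Willems [3] spends part of the power on cancelling the interference linearly. Erez, Shamai and Zamir [4] show that scalar lattice strategies lose at most $\frac12\log\frac{2\pi e}{12}$ nats, or 0.254 bit. They also show that this loss is unavoidable for worst-case interference at high signal-to-noise ratio (SNR). Khosravi-Farsani, Akhbari and Aref [5] combine the two schemes by time sharing and compare the result with Costa's bound. The 0.254 bit guarantee says nothing about the size of the loss when the SNR is low or the interference is weak.

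At low SNR, the natural measures are Verdú's capacity per unit cost [6] and wideband slope [7]. Caire and Shamai [8] raise the problem of finding the wideband limit of the dirty tape channel and the signaling that attains it. Building on the opportunistic pulse position scheme of Liu and Viswanath [9], Borade and Zheng [10] show that causal knowledge of Gaussian interference suffices to approach $-1.59$ dB per bit. They ask which channels have the same capacity per unit cost under causal and non-causal knowledge, and give a condition for discrete channels. Their Gaussian result gives the linear term $P/2$ of the capacity, but not the speed at which this limit is approached.

Let $\mathcal C(P,Q)$ be the dirty tape capacity for Gaussian interference of power $Q$. We define the *causality loss* as

$$\Delta(P,Q)\triangleq\tfrac12\log(1+P)-\mathcal C(P,Q).$$

Our results are stated in terms of

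$$L\triangleq\log\Big(2+\frac1P\Big),\qquad B\triangleq\frac{PQ}{(1+P)(1+P+Q)},\qquad \xi\triangleq\frac{Q(1+P)L}{(1+P+Q)^2}.$$

We show that, for all $P,Q>0$, the loss lies between two absolute constant multiples of

$$B\,\frac{\log(1+\xi)}{\xi}.$$

It is asymptotic to $B\log\xi/(4\xi)$ when $\xi\to\infty$, and to $B/2$ when $QL/(1+P)\to0$. We know of no earlier quantitative improvement on Costa's upper bound at fixed $Q$.

The main new ingredient is the converse. A lossless scheme would have to leave the interference with one particular Gaussian law, given the codeword symbol and the output. We prove that a causal transmitter disturbs this law whenever it spends energy, and that the disturbance grows at least logarithmically with the amplitude. The same method answers the question of [10] for additive interference of every distribution.

Logarithms are natural and rates are in nats. We write $\varphi_\sigma$ for the $\mathcal N(0,\sigma^2)$ density, $\varphi=\varphi_1$, and $E[X;A]=E[X\mathbf 1_A]$. The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute unless a dependence is indicated. Limits such as $\xi\to\infty$ are taken along arbitrary sequences of pairs $(P,Q)$.

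Section 2 gives the model. Section 3 treats Gaussian interference, Section 4 treats general interference, and Section 5 concludes. The longer proofs are in three appendices.

# 2 Model

The channel output at time $i$ is

$$Y_i=X_i+S_i+Z_i .$$

The noise is i.i.d. $\mathcal N(0,1)$. The interference is i.i.d. with law $\nu$, and is independent of the noise and the message. The input $X_i$ depends on the message and on $S_1,\dots,S_i$. Its power, averaged over time, messages and interference, is at most $P$. The capacity is [1, 4, 5]

$$\mathcal C=\sup I(U;Y).\tag{1}$$

The supremum is over $U$ independent of $(S,Z)$ and inputs $X=t_U(S)$ with $EX^2\le P$. A measurable function $t$ with $Et(S)^2<\infty$ is called a *strategy*. We write $V(s)=s+t(s)$ for its noiseless output and $p_t$ for the density of $V(S)+Z$. Thus $p_0$ is the density of $S+Z$.

We use the Donsker–Varadhan inequality [11] in the following form. For densities $p,q$ and a function $\psi\ge0$,

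$$D(p\|q)\ge\int p\,\psi-\int q\,(e^{\psi}-1).\tag{2}$$

Suppose that $p\ge\varepsilon w$ for a density $w$, and that $q\le\tilde q$. Taking $\psi=\log(1+\varepsilon w/\tilde q)$ gives

$$D(p\|q)\ge\varepsilon\int w\log\frac{\varepsilon w}{\tilde q}-\varepsilon .\tag{3}$$

# 3 Capacity of the Gaussian dirty tape channel

In this section $S\sim\mathcal N(0,Q)$, with density $f$. We set

$$\sigma^2=1+P,\qquad\Sigma=\sigma^2+Q,\qquad\alpha=Q/\Sigma,\qquad v=Q\sigma^2/\Sigma .$$

Then $1/v=1/Q+1/\sigma^2$, $B=vP/\sigma^4$, $\xi=vL/\Sigma$ and $e^{-L}\le P/\sigma^2$.

## 3.1 Dependence of the loss on signal amplitude

Lemmas 1 and 2, and the definitions they use, are valid for every law $\nu$ and every $\sigma\ge1$. We will need this generality in Section 4.

Let $p_*$ be the density of $S+\sigma Z$. For a strategy $t$, define

$$m_s(y)=\varphi_\sigma(y-s)\frac{p_t(y)}{p_*(y)},\qquad W(s)=\int m_s(y)\,dy,\qquad r_s(y)=\log\frac{\varphi(y-V(s))}{m_s(y)} .$$

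The *local loss* at $s$ and the *loss of the strategy* are

$$g(s)=\int\Big[\varphi(y-V(s))\big(r_s(y)-1\big)+m_s(y)\Big]dy,\qquad G(t)=Eg(S).$$

The integrand has the form $a\log(a/b)-a+b$, so it is nonnegative.

**Lemma 1** *Every strategy satisfies*

$$G(t)=\log\sigma+\frac{1+Et(S)^2-\sigma^2}{2\sigma^2}-D(p_t\|p_*).\tag{4}$$

*If $\sigma^2=1+P$, every input allowed in (1), with output density $p_Y$, satisfies*

$$\Gamma\triangleq\tfrac12\log(1+P)-I(U;Y)=\frac{P-EX^2}{2\sigma^2}+EG(t_U)+D(p_Y\|p_*).\tag{5}$$

*Proof:* We have $EW(S)=\int p_t=1$. Hence

$$G(t)=Er_S(V(S)+Z)=E\log\frac{\varphi(Z)}{\varphi_\sigma(t(S)+Z)}-D(p_t\|p_*).$$

The divergence is finite by data processing. Evaluating the first term gives (4). Averaging (4) over $U$ and using $ED(p_{t_U}\|p_*)=I(U;Y)+D(p_Y\|p_*)$ gives (5). □

The ratio $m_{s'}/m_s$ does not depend on the strategy. This allows us to compare two interference values.

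**Lemma 2** *Let $s'=s+\delta$, and put*

$$d=\delta/\sigma^2,\qquad b=V(s')-V(s)-d,\qquad\mu=d\Big(t(s)-\frac{\delta-d}{2}\Big).$$

*Then, with $y=V(s)+z$,*

$$E|r_s(V(s)+Z)|\le g(s)+1,\qquad g(s)\ge\tfrac12W(s)-1,\tag{6}$$

$$\log W(s')\ge-g(s)-1+\frac{\delta\,t(s)}{\sigma^2}-\frac{\delta^2}{2\sigma^2},\tag{7}$$

$$\ell(z)\triangleq r_{s'}(y)-r_s(y)=b(z-d)-\frac{b^2}{2}-\mu .\tag{8}$$

*If $|\delta|\le K\sigma$ and $|\delta\,t(s)|\le K\sigma^2$, then also*

$$g(s)+g(s')\ge c_K\min\{1,\;b^2+\mu^2\}.\tag{9}$$

*Proof:* See Appendix 1. □

We return to Gaussian interference. Define the normalized amplitude and the *overshoot* of a strategy by

$$\theta(s)=\frac{\sqrt v\,|t(s)|}{\sigma^2},\qquad\omega(s)=\theta(s)-\frac{\sqrt v}{Q}\big(s\operatorname{sgn}t(s)\big)_+ .$$

**Lemma 3** *Let $K\ge1$ and $\eta\in(0,\frac12]$. There is a $K_\eta\ge2$, depending only on $\eta$, such that for all $P,Q>0$ and every strategy, with $\theta=\theta(S)$ and $\omega=\omega(S)$,*

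$$E[\theta^2;\theta\le K]\le C_K\,G(t),\tag{10}$$

$$E[\log\theta;\theta\ge K_\eta]\le(1+3\eta)\,G(t),\tag{11}$$

$$E[\omega^2;\omega\ge4]\le C\,G(t).\tag{12}$$

*Proof:* See Appendix 1. □

By (10) and (11), a small signal pays a loss proportional to its energy, and a large one pays at least the logarithm of its normalized amplitude. By (12), a large pulse escapes the quadratic loss only if it rides on a large interference sample of the same sign. Such a pulse produces a large output, which the last term of (5) penalizes. Together these facts give the converse.

**Theorem 1** *For all $P,Q>0$,*

$$\Delta\ge c\,B\,\frac{\log(1+\xi)}{\xi}.$$

*Moreover, $\Delta\ge(1-o(1))\,B\log\xi/(4\xi)$ as $\xi\to\infty$.*

*Proof:* See Appendix 2. □

## 3.2 Signaling with threshold pulses

When $\xi$ is bounded, known schemes match Theorem 1 up to a constant factor.

**Lemma 4** *We always have $\Delta\le3B$. If $Q<\sigma^2$, then*

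$$\Delta\le\frac B2\cdot\frac{\sigma^2+Q}{\sigma^2-Q}.\tag{13}$$

*Proof:* Let $\beta=P/\sigma^2$, so that $B=\beta Q/\Sigma$. For $Q<\sigma^2$, use the linear precoder of [3]: $X=U-\beta S$ with $U\sim\mathcal N(0,P-\beta^2Q)$. Its rate is

$$\tfrac12\log\Big(1+\frac{P-\beta^2Q}{1+(1-\beta)^2Q}\Big).$$

Therefore

$$\Delta\le\tfrac12\log\Big(1+\frac{\beta Q}{\sigma^2+(1-2\beta)Q}\Big)\le\frac{\beta Q}{2(\sigma^2-Q)},$$

which is (13). This gives $\Delta\le\frac32B$ when $Q\le\sigma^2/2$.

When $Q>\sigma^2/2$, we have $B\ge\beta/3$. By [4, Theorem 2], $\Delta\le\frac12\log\frac{2\pi e}{12}<\frac12$. Also $\Delta\le P/2$. Hence $\Delta\le\frac12\min\{1,P\}\le\beta\le3B$. □

For large $\xi$ we use threshold pulses, an idea due to Borade and Zheng [10]. The transmitter is occasionally active, and then sends a pulse only if the interference exceeds a threshold. We choose the amplitude, threshold and duty cycle so as to meet Theorem 1.

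**Theorem 2** *As $\xi\to\infty$, $\Delta\le(1+o(1))\,B\log\xi/(4\xi)$.*

*Proof:* Fix $\eta\in(0,\frac12)$ and put $\Sigma_0=1+Q$. Since $4Q\sigma^2\le\Sigma^2$, we have $L\ge4\xi$, and so $P\to0$. For large $\xi$ it follows that $P\le2e^{-L}$ and $\Sigma_0\le\sigma^2L/\xi\le L$. Let

$$A^2=\frac{2(1-\eta)L}{\Sigma_0},\qquad t(s)=A\,\mathbf 1\{s>QA\}.$$

Then $QA^2/\Sigma_0=(2-2\eta+o(1))\xi$, so both $A$ and $\sqrt QA$ tend to infinity. The Gaussian tail bound gives

$$\varepsilon\triangleq\Pr(S>QA)\ge\frac{\varphi(\sqrt QA)}{2\sqrt QA}.$$

Use $t$ with probability $\tau=P/(\varepsilon A^2)$, and the zero strategy otherwise. This is allowed for large $\xi$, because $\tau\le C\sqrt L\,e^{-\eta L}$. The average power is $P$.

Given that a pulse is sent, $Y=\Sigma_0A+N$, where $N=(S-QA)+Z$. The excess $S-QA$ has density proportional to $e^{-Ax-x^2/(2Q)}$ on $x>0$. It is stochastically smaller than an exponential variable of rate $A$. Thus $EN\ge0$ and $EN^2\le1+2/A^2\le2$.

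Let $w$ be this conditional density of $Y$. Then $w\le\varphi(0)$, and the differential entropy of $w$ is at most $\frac12\log(4\pi e)$. Also $p_t\ge\varepsilon w$ and $p_Y\le p_0+\tau\varepsilon w$. By (3),

$$I(U;Y)\ge\tau D(p_t\|p_Y)\ge\frac P{A^2}\Big[\int w\log\frac{\varepsilon w}{p_0}-\int w\log\Big(1+\frac{\tau\varepsilon w}{p_0}\Big)-1\Big].$$

The first integral is at least

$$\log\varepsilon+\tfrac12\log\Sigma_0+\tfrac12\Sigma_0A^2-C\;\ge\;\frac{A^2}2-\frac12\log\frac{QA^2}{\Sigma_0}-C .$$

For the second integral, note that at $y=\Sigma_0A+N$,

$$\frac{\tau\varepsilon w(y)}{p_0(y)}\le2e^{-L}\sqrt{\Sigma_0}\,e^{y^2/(2\Sigma_0)}\le2\exp\Big(-\frac{\eta L}2+AN+\frac{N^2}2\Big).$$

Here we used $\frac12\log\Sigma_0\le\eta L/2$. Since $AN-\eta L/2\le A^2N^2/(2\eta L)\le N^2/\eta$, the second integral is at most $C/\eta$. Consequently,

$$\Delta\le\frac P2-I(U;Y)\le\frac{P\,\Sigma_0}{4(1-\eta)L}\Big(\log\xi+\frac C\eta\Big).$$

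Finally, $P\Sigma_0/L=(1+o(1))B/\xi$, and $\eta$ is arbitrary. □

Use Theorem 2 when $\xi$ exceeds a large absolute constant, and Lemma 4 otherwise. With Theorem 1, this proves our main result.

**Theorem 3** *There are absolute constants $c,C>0$ such that, for all $P,Q>0$,*

$$c\,B\,\frac{\log(1+\xi)}\xi\;\le\;\tfrac12\log(1+P)-\mathcal C(P,Q)\;\le\;C\,B\,\frac{\log(1+\xi)}\xi .$$

*As $\xi\to\infty$, the middle expression equals $(1+o(1))\,B\log\xi/(4\xi)$.*

In particular, causality strictly reduces capacity for all $P,Q>0$.

## 3.3 Wideband extreme

Fix $Q>0$ and let $P\to0$. Then $\xi\to\infty$ and $\log\xi\sim\log\log(1/P)$.

**Corollary 1** *For every fixed $Q>0$, as $P\to0$,*

$$\mathcal C(P,Q)=\frac P2-\Big(\frac{1+Q}4+o(1)\Big)P\,\frac{\log\log(1/P)}{\log(1/P)} .$$

The second term is much larger than $P^2$, so the wideband slope [7] is zero. The energy per bit, $E_b/N_0=P\log2/(2\mathcal C)$, satisfies

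$$\frac{E_b}{N_0}=\log2\,\Big[1+\Big(\frac{1+Q}2+o(1)\Big)\frac{\log\log(1/P)}{\log(1/P)}\Big].$$

To come within a factor $1+\epsilon$ of the minimum energy, the number of channel uses needed per bit is therefore

$$\exp\Big[\big(1+Q+o(1)\big)\frac{\log(1/\epsilon)}{2\epsilon}\Big]\qquad(\epsilon\to0).$$

With non-causal knowledge, the corresponding number is of order $1/\epsilon$.

## 3.4 Weak interference extreme

At the other extreme, the linear precoder of Lemma 4 has the optimal leading constant.

**Theorem 4** *If $QL/(1+P)\to0$, then $\Delta=(1+o(1))B/2$.*

*Proof:* See Appendix 3. □

For fixed $P$ and $Q\to0$, this gives $\Delta\sim PQ/(2(1+P)^2)$. For fixed $Q$ and $P\to\infty$, it gives $\Delta\sim Q/(2P)$.

# 4 Minimum energy for general interference

Now let $\nu$ be any probability law on the real line. No density or moment is assumed. We write $\mathcal C_\nu(P)$ for the capacity (1). The density $p_0$ is smooth and positive, and we define

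$$M\triangleq\sup_y\Big|\frac{p_0'(y)}{p_0(y)}\Big| .$$

**Theorem 5** *If $M=\infty$, then $\mathcal C_\nu(P)/P\to\frac12$ as $P\to0$. If $M<\infty$, there is a $c_M>0$, depending only on $M$, such that*

$$\mathcal C_\nu(P)\le\big(\tfrac12-c_M\big)P\qquad\text{for all }P>0.$$

*Hence the minimum $E_b/N_0$ equals $\log 2$, that is $-1.59$ dB, if and only if $M=\infty$.*

## 4.1 Discussion of Theorem 5

With non-causal knowledge, the capacity is $\frac12\log(1+P)$ for every interference law [4]. Theorem 5 therefore identifies exactly when causality costs energy.

If $S$ has a density whose logarithm is Lipschitz, then so does $S+Z$, and $M<\infty$. This includes the Laplace, logistic and Student laws.

In the other direction, (15) below shows that when $M<\infty$, intervals of some fixed length have probabilities that decay at most exponentially. So $M=\infty$ whenever one tail of $S$ decays faster than every exponential. The same holds if the support of $S$ has arbitrarily long gaps.

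Thus Laplace interference raises the minimum energy per bit however small its variance, while Gaussian interference does not, however large its variance.

## 4.2 Proof of Theorem 5

We use Lemmas 1 and 2 with $\sigma=1$, so that $p_*=p_0$. By (4),

$$I(U;Y)\le ED(p_{t_U}\|p_0)=\tfrac12EX^2-EG(t_U).\tag{14}$$

In particular, $\mathcal C_\nu(P)\le P/2$.

**Upper bound when $M<\infty$:**

In this part, constants may depend on $M$. By (14), it suffices to prove $Et(S)^2\le CG(t)$ for every strategy. We have

$$E[e^{\pm Z}\mid S+Z=y]=e^{1/2}\,\frac{p_0(y\mp1)}{p_0(y)}\le e^{M+1/2}.$$

Choose $\rho\ge1$ with $2e^{M+1/2-\rho}\le\frac12$. Then $\Pr(|Z|\le\rho\mid S+Z=y)\ge\frac12$ for all $y$. Let $I_y=[y-\rho,y+\rho]$. Since $\varphi\le\frac12$, we obtain

$$p_0(y)\le\nu(I_y)\le p_0(y)/\varphi(\rho).\tag{15}$$

For real $x$, draw $S_x$, given $S$, from $\nu$ conditioned on $I_{S+x}$. By (15), the density of $S_x$ with respect to $\nu$ at a point $s'$ is

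$$\int_{I_{s'-x}}\frac{\nu(ds)}{\nu(I_{s+x})}\le\frac{e^{M\rho}\,\nu(I_{s'-x})}{p_0(s')}\le Ce^{M|x|}.$$

Hence

$$Eg(S_x)\le Ce^{M|x|}G(t).\tag{16}$$

Consider first large amplitudes. For a positive integer $k$, let

$$F_k^\pm=\{k\le\pm t(S)<k+1,\ g(S)\le k^2/4\}.$$

On this event, $\delta=S_{\pm k}-S$ satisfies $|\delta-t(S)|\le\rho+1$. So (7) gives $\log W(S_{\pm k})\ge k^2/4-C$. By (6), $g(S_{\pm k})\ge ce^{k^2/4}$ for all $k\ge T$, where the integer $T$ depends only on $M$. Then (16) gives

$$\Pr(F_k^\pm)\le Ce^{Mk-k^2/4}\,G(t).$$

If $|t(S)|\ge T$ and none of these events occurs, then $t(S)^2\le16g(S)$. Summing over $k$, we get $E[t(S)^2;|t(S)|\ge T]\le CG(t)$.

For small amplitudes take $x=2\rho$, so that $\delta=S_x-S\in[\rho,3\rho]$. With $\sigma=1$ we have $\mu=\delta\,t(S)$. On the event $|t(S)|<T$, inequality (9) gives $t(S)^2\le C[g(S)+g(S_x)]$. Taking expectations and using (16) completes the upper bound.

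**Lower bound when $M=\infty$:**

Let $\chi(y)=-p_0'(y)/p_0(y)=E[Z\mid S+Z=y]$. By Jensen's inequality, as in [12],

$$e^{\chi(y)^2/2}\le E[e^{Z^2/2}\mid S+Z=y]=\frac1{\sqrt{2\pi}\,p_0(y)} .$$

If $\Pr(|S|\le s_0)\ge\frac12$, then $p_0(y)\ge\frac12\varphi(|y|+s_0)$. So $\chi$ grows at most linearly.

Choose $y_0$ with $|\chi(y_0)|>8$, and let $y_1$ maximize $|\chi(y)|/(1+(y-y_0)^2)$. Put $A=|\chi(y_1)|$. Then $A\ge|\chi(y_0)|$ and $|\chi(y_1+z)|\le2A(1+z^2)$ for all $z$. Therefore

$$E\log p_0(y_1+Z)\le\log p_0(y_1)+CA.\tag{17}$$

There is an integer $k\ge A/2$ with

$$\Pr(k\le|Z|<k+1\mid S+Z=y_1)\ge k^{-3}.$$

Otherwise we would have $A\le A/2+1+\sum_{k\ge1}(k+1)k^{-3}\le A/2+4$, which is false. The set $J=\{s:k\le|y_1-s|<k+1\}$ thus has probability

$$\varepsilon=\nu(J)\ge k^{-3}p_0(y_1)/\varphi(k).$$

Let $t(s)=(y_1-s)\mathbf 1_J(s)$. Then $Et(S)^2\le\varepsilon(k+1)^2$ and $p_t(y)\ge\varepsilon\varphi(y-y_1)$. By (3) and (17),

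$$D(p_t\|p_0)\ge\varepsilon\big(\log\varepsilon-\log p_0(y_1)-CA\big)\ge\varepsilon\big(k^2/2-Ck\big).$$

As in [6, 10], use $t$ with probability $\tau=P/Et(S)^2$, and the zero strategy otherwise. The rate is at least $\tau D(p_t\|(1-\tau)p_0+\tau p_t)$. By lower semicontinuity of divergence,

$$\liminf_{P\to0}\frac{\mathcal C_\nu(P)}P\ge\frac{D(p_t\|p_0)}{Et(S)^2}\ge\frac{k^2/2-Ck}{(k+1)^2}.$$

Since $M=\infty$, we can make $k$ arbitrarily large. □

# 5 Conclusions

We have determined the order of the causality loss of the Gaussian dirty tape channel at all signal and interference powers. Threshold pulses attain its exact leading term in the wideband regime, and linear precoding does so for weak interference. For general interference, causality raises the minimum energy per bit exactly when interference plus noise has a bounded score.

We have not found the exact capacity at fixed $P$ and $Q$, and we have not optimized the constants $c$ and $C$ in Theorem 3. The value of the minimum energy per bit when the score is bounded also remains open.

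# Appendix 1

**Proof of Lemma 2:**

Write $r=r_s(V(s)+Z)$. Then $g(s)=E[r-1+e^{-r}]$ and $W(s)=Ee^{-r}$. Since $e^x\ge2x$, the quantity $r-1+e^{-r}$ is at least $|r|-1$ and at least $\frac12e^{-r}-1$. This proves (6).

At $y=V(s)+z$ we have

$$\frac{m_{s'}(y)}{m_s(y)}=e^{2k(z)},\qquad2k(z)=d\big(z+t(s)-\delta/2\big).$$

So $W(s')=Ee^{-r+2k(Z)}$, and Jensen's inequality with (6) gives (7). Also

$$\ell(z)=(b+d)z-\tfrac12(b+d)^2-2k(z),$$

which simplifies to (8).

To prove (9), let $u,u',n,n'$ be the square roots of $\varphi(y-V(s))$, $\varphi(y-V(s'))$, $m_s(y)$ and $m_{s'}(y)$. Since $\log x\ge1-1/x$, the integrands of $g(s)$ and $g(s')$ are at least $(u-n)^2$ and $(u'-n')^2$. For $|z|\le1$, the hypotheses give $|k(z)|\le C_K$. Moreover,

$$(u'-n')-e^k(u-n)=u'-ue^k=ue^k(e^{\ell/2}-1).$$

It follows that

$$g(s)+g(s')\ge c_K\int_{-1}^1\min\{1,\ell(z)^2\}\,dz.$$

The function $\ell$ is affine with slope $b$. On one of the intervals $[-1,-\frac12]$ and $[\frac12,1]$, we have $|\ell|\ge\frac12(|\ell(0)|+|b|)$. This proves (9) when $|b|\ge1$. When $|b|<1$, (8) gives $|\mu|\le|\ell(0)|+(K+1)|b|$, and (9) follows again. □

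**Proof of Lemma 3:**

*Proof of (10):* Fix $s$ with $\theta(s)\le K$. For $x\in[0,1]$, take $|\delta|=x\sqrt v$, with a fixed sign such that $\delta s\le0$. Since $v\le Q$, we have $f(s+\delta)\ge e^{-1/2}f(s)$. Since $v\le\sigma^2$, inequality (9) applies, with

$$\mu=\pm\theta(s)x-ax^2,\qquad a=\frac{v(\sigma^2-1)}{2\sigma^4}\in[0,\tfrac12].$$

Here $|\mu|\le K+1$. Minimizing over all real $a$ shows that $\int_0^1\mu^2dx\ge\theta(s)^2/48$. Multiplying (9) by $f(s)$ and averaging over $x$, we get

$$f(s)\theta(s)^2\le C_K\Big[(fg)(s)+\int_{-1}^1(fg)(s+x\sqrt v)\,dx\Big].$$

Integrating over $s$ proves (10).

*Proof of (11):* In this part, constants depend only on $\eta$. Call $s$ *cheap* if $g(s)\le(1-\eta)\log\theta(s)$. Points that are not cheap contribute at most $G(t)/(1-\eta)\le(1+2\eta)G(t)$ to the left side of (11). We show that cheap points contribute at most $\eta G(t)$.

Let $\Lambda$ be a large power of 2. Let $\mathcal B$ be the set of cheap points with $\Lambda\le\theta(s)<2\Lambda$ and $t(s)>0$. The case $t(s)<0$ is symmetric.

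*Step 1: $\mathcal B$ is sparse.* Suppose that $s$ and $s+\delta$ lie in $\mathcal B$, with $0<\delta\le\sqrt v$. By (6), $W(s+\delta)\le2\log(2\Lambda)+2$. By (7),

$$\log W(s+\delta)\ge\frac{\Lambda\delta}{\sqrt v}-\log(2\Lambda)-\frac32 .$$

So $\delta\le2\sqrt v\,\Lambda^{-1}\log\Lambda$ for large $\Lambda$. For every interval $J$ of length $\sqrt v$, the Lebesgue measure of $\mathcal B\cap J$ therefore satisfies

$$|\mathcal B\cap J|\le2\sqrt v\,\Lambda^{-1}\log\Lambda.\tag{18}$$

*Step 2: a point of $\mathcal B$ forces a loss nearby.* Fix $s\in\mathcal B$ and put $R=(1-\eta/2)\log\Lambda$. By (6), $E|r_s(V(s)+Z)|\le(1-\eta/4)R$ for large $\Lambda$. By Markov's inequality, $|r_s(V(s)+Z)|\le R$ with probability at least $\eta/4$.

Choose $z_0$ with $\Pr(|Z|>z_0)\le\eta/8$. Since $\varphi\le\frac12$, the set of $z\in[-z_0,z_0]$ with $|r_s(V(s)+z)|\le R$ has Lebesgue measure at least $\eta/4$. It has a subset $\mathcal Z$, of measure at least $\eta/8$, on which $s-\alpha y$ has a constant sign. Here $y=V(s)+z$.

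Take any $\delta$ of the opposite sign with $\sqrt v/2\le|\delta|\le\sqrt v$, and put $s'=s+\delta$. Bayes' rule gives

$$f(s)m_s(y)=p_t(y)\,\varphi_{\sqrt v}(s-\alpha y)\qquad\text{for all }s,y.\tag{19}$$

Hence, for $z\in\mathcal Z$,

$$f(s')m_{s'}(y)\ge e^{-1/2}f(s)m_s(y)\ge e^{-1/2}\varphi(z_0)\,e^{-R}f(s).\tag{20}$$

Now apply (8), in which $|d|\le1$ and $|\mu|\ge(\Lambda-1)/2$. If $|b|\le\sqrt\Lambda/2$, then on $[-z_0,z_0]$,

$$|\ell(z)|\ge\frac{\Lambda-1}2-\frac\Lambda8-\frac{(z_0+1)\sqrt\Lambda}2>R+1$$

for large $\Lambda$. If $|b|>\sqrt\Lambda/2$, the set where $|\ell|\le R+1$ has length at most $4(R+1)/\sqrt\Lambda$, which is at most $\eta/16$ for large $\Lambda$.

In both cases, $|r_{s'}(y)|\ge1$ on a subset of $\mathcal Z$ of measure at least $\eta/16$. On that subset, the integrand of $g(s')$ satisfies

$$m_{s'}\big[1+(r_{s'}-1)e^{r_{s'}}\big]\ge(1-2/e)\,m_{s'}.$$

With (20), this gives $(fg)(s')\ge c\Lambda^{-1+\eta/2}f(s)$. Averaging over $\delta$, we obtain

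$$f(s)\le\frac{C\Lambda^{1-\eta/2}}{\sqrt v}\int_{s-\sqrt v}^{s+\sqrt v}fg .\tag{21}$$

*Step 3: summation.* Partition the line into intervals $J$ of length $\sqrt v$. By (18) and (21), $\Pr(S\in\mathcal B\cap J)$ is at most $C\Lambda^{-\eta/2}\log\Lambda$ times the integral of $fg$ over $J$ and its two neighbors. Hence

$$\Pr(S\in\mathcal B)\le C\Lambda^{-\eta/2}\log\Lambda\cdot G(t).$$

The cheap points with $\theta\ge2^{j_0}$ thus contribute at most $C\sum_{j\ge j_0}j^22^{-j\eta/2}\,G(t)$. This is at most $\eta G(t)$ for large $j_0$. Taking $K_\eta=2^{j_0}$ proves (11).

*Proof of (12):* For an integer $k\ge4$, let

$$\mathcal O_k^\pm=\{s:\ k\le\omega(s)<k+1,\ \pm t(s)>0,\ g(s)\le k^2/4\}.$$

For $s\in\mathcal O_k^\pm$, take $s'=s\pm k\sqrt v$. Since $\theta\ge\omega$, inequality (7) gives

$$\log W(s')\ge-\frac{k^2}4-1+k\theta(s)-\frac{k^2v}{2\sigma^2}\ge\frac{k^2}4-1 .$$

So $W(s')\ge4$, and $g(s')\ge W(s')/4$ by (6). Adding $\log(f(s')/f(s))$ to the first inequality and using $v/\sigma^2+v/Q=1$, we get

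$$\log\frac{f(s')W(s')}{f(s)}\ge-\frac{k^2}4-1+k\omega(s)-\frac{k^2}2\ge\frac{k^2}4-1 .$$

Therefore $f(s)\le4e^{1-k^2/4}(fg)(s')$. Integrating gives $\Pr(S\in\mathcal O_k^\pm)\le4e^{1-k^2/4}G(t)$. At all other points with $\omega\ge4$, we have $\omega^2\le7g$. Summing over $k$ proves (12). □

# Appendix 2

**Proof of Theorem 1:**

Fix an input allowed in (1). We write $\theta$, $\omega$ and $V$ for the quantities of the strategy $t_U$ evaluated at $S$. All three terms in (5) are nonnegative. So, after averaging over $U$, (10)–(12) hold with $\Gamma$ in place of $G(t)$. Also, since $v\le\sigma^2$,

$$B-E\theta^2=\frac{v(P-EX^2)}{\sigma^4}\le2\Gamma .\tag{22}$$

We first bound the energy in large outputs. Let $0<\kappa\le\frac14$ and $y_0>0$. The noise has the same sign as $V$ with probability $\frac12$, so $E[V^2;|V|\ge y_0]\le2E[Y^2;|Y|\ge y_0]$. Apply (2) to $D(p_Y\|p_*)\le\Gamma$, with $\psi(y)=(\kappa y^2/\Sigma)\mathbf 1\{|y|\ge y_0\}$. Since $p_*$ is the $\mathcal N(0,\Sigma)$ density,

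$$E[V^2;|V|\ge y_0]\le\frac{2\Sigma}\kappa\Big[\Gamma+2\exp\Big(-\frac{(1-2\kappa)y_0^2}{2\Sigma}\Big)\Big].\tag{23}$$

Fix $\eta\in(0,\frac12]$ and $\lambda\ge1$, and set $y_0^2=2\lambda\Sigma L$. We split the event $\theta>0$ into three parts.

*(i) $\omega\ge\eta\theta$.* Here either $\theta\le4/\eta$, or $\omega\ge4$ and $\theta\le\omega/\eta$. By (10) and (12), this part contributes at most $C_\eta\Gamma$ to $E\theta^2$.

*(ii) $\omega<\eta\theta$ and $|V|\ge y_0$.* When $\omega<\eta\theta$, the variables $S$ and $X$ have the same sign, and $|S|>(1-\eta)Q|X|/\sigma^2$. Hence $|V|\ge(1-\eta)\Sigma|X|/\sigma^2$, that is,

$$\theta^2\le\frac{vV^2}{(1-\eta)^2\Sigma^2}.\tag{24}$$

We have $v/\Sigma\le1$ and $(v/\Sigma)e^{-L}\le B$. By (23), this part contributes at most $8\Gamma/\kappa+\zeta B$, where

$$\zeta=\frac{16}\kappa\exp\big(-[(1-2\kappa)\lambda-1]L\big).$$

*(iii) $\omega<\eta\theta$ and $|V|<y_0$.* By (24),

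$$\theta^2\le\theta_*^2\triangleq\frac{2\lambda\xi}{(1-\eta)^2}.$$

Combining the three parts with (22) gives

$$(1-\zeta)B\le C_{\eta,\kappa}\Gamma+E[\theta^2;\theta\le\theta_*].\tag{25}$$

**The bound for all $P$ and $Q$:**

Take $\eta=\frac12$ and $\kappa=\frac14$. Since $L\ge\log2$, a large absolute constant $\lambda$ makes $\zeta\le\frac12$. By (10) and (11), $E\log(1+\theta^2)\le C\Gamma$. The function $x/\log(1+x)$ is increasing and at least 1, and $\theta_*^2=8\lambda\xi$. Thus (25) gives

$$\frac B2\le C\Gamma+\frac{\theta_*^2}{\log(1+\theta_*^2)}E\log(1+\theta^2)\le C\,\frac\xi{\log(1+\xi)}\,\Gamma .$$

Taking the infimum over inputs proves the first claim.

**The bound as $\xi\to\infty$:**

Take $\lambda=1+\eta$ and $\kappa=\eta/8$. Then $(1-2\kappa)\lambda-1\ge\eta/2$. Since $L\ge4\xi$, we have $\zeta\to0$. Use (10) for $\theta\le K_\eta$ and (11) for $K_\eta\le\theta\le\theta_*$. The function $x^2/\log x$ increases for $x\ge2$, so (25) gives

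$$(1-o(1))B\le\Big[C_\eta+(1+3\eta)\frac{\theta_*^2}{\log\theta_*}\Big]\Gamma=\Big[\frac{(1+3\eta)(1+\eta)}{(1-\eta)^2}+o(1)\Big]\frac{4\xi}{\log\xi}\,\Gamma .$$

The $o(1)$ terms do not depend on the input. Take the infimum over inputs, let $\xi\to\infty$, and then let $\eta\to0$. □

# Appendix 3

**Proof of Theorem 4:**

Let $\gamma=QL/\sigma^2\to0$. Since $L\ge\log2$, also $Q/\sigma^2\to0$. The upper bound on $\Delta$ follows from (13).

For the lower bound, it suffices to consider inputs with $\Gamma\le B$. The estimates below are uniform over these inputs. We use $B\le PQ/\sigma^4$, $\sigma^2e^{-L}\le P$ and, for small $\gamma$, $\Sigma\le2\sigma^2$.

The loss $G(t)$ is the divergence of the joint density $f(s)\varphi(y-V(s))$ from the joint density (19). Under (19), the variable $(S-\alpha Y)/\sqrt v$ is standard normal. Under the actual density, its mean is $-\sqrt v\,Et(S)/\sigma^2$. A law with mean $m$ has divergence at least $m^2/2$ from $\mathcal N(0,1)$. By data processing,

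$$G(t)\ge\frac{v\,(Et(S))^2}{2\sigma^4}.$$

Substituting in (5) and using $v\le\sigma^2$, we obtain

$$\Gamma\ge\frac v{2\sigma^4}\big[P-E\operatorname{Var}(X\mid U)\big].$$

It remains to show that $E\operatorname{Var}(X\mid U)=o(P)$.

**Energy in large inputs:**

Put $\lambda=\gamma^{-1/2}$ and $a^2=\lambda\sigma^2L$. For small $\gamma$, $a\ge\sigma$. Since $X=V-S$,

$$E[X^2;|X|>a]\le4E[V^2;|V|\ge a/2]+4E[S^2;|S|\ge a/2].$$

By (23) with $\kappa=\frac14$, the first term is at most $C\sigma^2(B+e^{-\lambda L/32})=o(P)$. The second is at most $CQe^{-a^2/(16Q)}\le C\sigma^2e^{-\lambda L/16}=o(P)$. Hence

$$E[X^2;|X|>a]=o(P).\tag{26}$$

**The conditional variance:**

Let $S'$ be a copy of $S$ independent of $(U,S)$. Put $X'=t_U(S')$ and $\delta=S'-S$. Then $2E\operatorname{Var}(X\mid U)=E(X'-X)^2$. We split this expectation into four parts.

*(i) $\max\{|X|,|X'|\}>a$.* This part contributes at most $8E[X^2;|X|>a]$, which is $o(P)$ by (26). In the remaining parts, $|X|,|X'|\le a$.

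*(ii) $|\delta|>\sigma$.* This part contributes at most

$$4a^2e^{-\sigma^2/(4Q)}=4\lambda\sigma^2L\,e^{-L/(4\gamma)}=o(P).$$

*(iii) $|\delta|\min\{|X|,|X'|\}>\sigma^2$.* On this event,

$$(X'-X)^2\le4a^2\le\frac{8a^2}{\sigma^4}\big(S^2X'^2+S'^2X^2\big).$$

The variable $S$ is independent of $X'$, and $S'$ is independent of $X$. So the contribution is at most $16a^2QP/\sigma^4=16\lambda\gamma P=o(P)$.

*(iv) The remaining event.* Here (9) applies with $K=1$, taking the point of smaller amplitude as the base point. Up to sign, $b=X'-X+\delta P/\sigma^2$, so $|b|\le3a$. Therefore

$$b^2\le9a^2\min\{1,b^2\}\le Ca^2\,[g(S)+g(S')],$$

where $g$ is the local loss of $t_U$. Since $(X'-X)^2\le2b^2+2\delta^2P^2/\sigma^4$, this part contributes at most

$$Ca^2\Gamma+\frac{4QP^2}{\sigma^4}\le C\lambda\gamma P+\frac{4Q}{\sigma^2}P=o(P).$$

Thus $\Gamma\ge(1-o(1))B/2$, which proves the theorem. □
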